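\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\SG{{\mathfrak S}}
\def\Sym{{\bf Sym}}
\def\M{{\bf M}}
\def\RR{{\mathcal R}}
\def\UU{{\mathcal U}}
\def\LL{{\mathcal L}}
\def\tg{\tilde g}
\def\tf{\tilde f}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\std}{std}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\def\IS{{\rm IS}}
\def\IT{{\rm IT}}
\def\PF{{\rm PF}}

\title[Hecke modules for Poincar\'e's and Schr\"oder's equations]
{Hecke modules and total positivity\\ for Poincar\'e's and Schr\"oder's equations}
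\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menous, Novelli and Thibon proved that the solution of the noncommutative
Poincar\'e equation has ribbon-positive numerators, and conjectured that these
come from graded projective $0$-Hecke modules. We construct such modules, as
coinvariant algebras of Stanley-Reisner rings attached to parking functions.
We also prove ribbon positivity, and construct modules, for Schr\"oder's
equation. Both expansions are specializations of a positive quasi-symmetric
expansion for the composition of any number of diffeomorphisms, which covers
all iterates as well. In the commutative case, Schur positivity extends from the
coefficients to all minors of the Carleman matrices of the two solutions and
of the fractional iterates. Ribbon positivity fails for these minors.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
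\section{Introduction}

When a series in $q$ has the denominator $(q;q)_n=(1-q)\cdots(1-q^n)$ and a
positive numerator, one expects it to be the character of a free module over a
polynomial ring with generators of degrees $1,\ldots,n$. Series of this shape
occur in the linearization of a formal diffeomorphism
\begin{equation}
\phi(z)=qz\sigma_z(A)=q\sum_{n\ge0}S_n(A)z^{n+1}.
\end{equation}
Here one looks for $h(z)=\sum g_nz^{n+1}$ and $f(z)=\sum f_nz^{n+1}$, with
$g_0=f_0=1$, such that $\phi\circ h(z)=h(qz)$ (Poincar\'e's equation) and
$f\circ\phi=qf$ (Schr\"oder's equation). Menous, Novelli and Thibon \cite{MNT}
take for $S_n$ the noncommutative complete symmetric functions. With
$g=\sum g_n$, the two equations become
\begin{equation}\label{eq:PS}
g(qA)=\sum_{k\ge0}S_k(A)\,g(A)^{k+1},\qquad
f_n=\sum_{k+l=n}q^kf_k\,S_l((k+1)A).
\end{equation}
Set $(q)_n=(-1)^n(q;q)_n$ and
\begin{equation}
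\tg_n=(q)_n\,g_n,\qquad \tf_n=(q;q)_n\,f_n.
\end{equation}

By \cite[Theorem 6.4]{MNT}, the coefficients of $\tg_n$ on the ribbon basis lie
in $\N[q]$ and are $q$-analogues of $n!$. The authors conjecture in their
introduction that this reflects the existence of graded projective modules over
the $0$-Hecke algebra $H_n(0)$, as is the case for Lagrange inversion
\cite{NT}. Any positive combination of ribbons is the characteristic of a
formal direct sum of projectives, so the problem is to find a module whose
definition does not use the expansion. For Schr\"oder's equation, \cite{MNT}
gives a closed formula but no positivity theorem, and asks for an
interpretation of the numerators in the case $\phi(z)=qze^z$. We know of no
later work on these questions.

We answer both, and extend the positivity theorem. In Section \ref{sec:comp},
we compose $N$ diffeomorphisms $z\sigma_{x_jz}(A)$ with independent parameters
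$x_j$. Whether the composition is nested to the left or to the right, the result
is a positive combination of the products $F_I(x_1,\ldots,x_N)R_K(A)$, with
explicit coefficients (Theorem \ref{th:qsym}). In Section \ref{sec:rib}, one
specialization of the $x_j$ gives back the positivity of $\tg_n$, and others
give that of $\tf_n$ and of the iterates of $\phi$. We also show that the
denominators cannot be reduced.

The conjecture is settled in Section \ref{sec:ring}. We attach a family of sets
$\LL_a$ to each parking function $a$, and let the Hecke algebra act on the
product $\RR_n$ of their Stanley-Reisner rings. This ring is free over a
polynomial ring $\Bbbk[\theta]$ with generators of degrees $1,\ldots,n$, which
commute with the action. Over any field, $\RR_n$ and $\RR_n/(\theta)$ are
projective $H_n(0)$-modules, and
\begin{equation}
\ch_q\RR_n=(-1)^ng_n,\qquad \ch_q \RR_n/(\theta)=\tg_n
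\end{equation}
(Theorem \ref{th:ring}). Modules for $f_n$ and $\tf_n$ are built by coinduction
in Section \ref{sec:schr}.

In Section \ref{sec:minors}, the $S_n$ commute. The $g_n$ then form the first
row of the Carleman matrix $([z^l]h^k)$. We prove that \emph{every minor} of
this matrix, of degree $n$ in $A$, is Schur positive over $\N[q]$ after
multiplication by $(q)_n$. Similar statements hold for $f$ and for the
fractional iterates (Corollary \ref{cor:minors}). A $2\times2$ minor shows that
Schur functions cannot be replaced by ribbons here. The Appendix treats the
Ricker and logistic maps.

Several of our tools are borrowed. Section \ref{sec:comp} uses the sorting
argument of the theory of $P$-partitions \cite{Ge}. Realizations of the
noncommutative Fa\`a di Bruno algebra by labelled trees can be found in
\cite{FNT}, and ascents of inversion sequences are studied in \cite{SS}. The
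closest construction to that of Section \ref{sec:ring} is Huang's action of
$H_n(0)$ on the Stanley-Reisner ring of the Boolean lattice \cite{Hu}, which is,
up to conventions, one factor of $\RR_n$. Our freeness argument follows
Garsia \cite{Ga}, and the $\LL_a$ are modelled on the supersolvable antimatroids
of Armstrong \cite{Ar}. Numerical total positivity of the Carleman matrix of a
P\'olya frequency series is known \cite{CW}, but it says nothing about the
coefficients of the numerators in $q$. For earlier formulas for iterates, see
\cite{Be}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations}

We follow \cite{Mcd} for symmetric functions and \cite{NCSF} for the algebra
$\Sym$ of noncommutative symmetric functions. In particular,
$\sigma_z(mA)=\sigma_z(A)^m$.

A composition $I=(i_1,\ldots,i_r)\vDash n$ is identified with its descent set
$\{i_1,i_1+i_2,\ldots\}\subseteq[n-1]$. This gives a meaning to $k\in I$, to
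$I\subseteq J$ and to the complement $I^c$. The \emph{blocks} of $I$ are the
consecutive intervals of $[n]$ of lengths $i_1,\ldots,i_r$. We write
$d(I)=r-1$, $\bar I$ for the mirror image and $I^\sim$ for the conjugate, so that
\begin{equation}
\maj(I)=\sum_{k\in I}k,\qquad \maj(I^\sim)=\sum_{k\in I^c}(n-k).
\end{equation}
The complete, elementary and ribbon bases are related by
\begin{equation}\label{eq:SL}
S^J=\sum_{K\subseteq J}R_K,\qquad \Lambda^J=\sum_{K\supseteq J^c}R_K .
\end{equation}
The fundamental quasi-symmetric function $F_I=\sum_{J\supseteq I}M_J$ is the sum
of the monomials $x_{j_1}\cdots x_{j_n}$ such that $j_1\le\cdots\le j_n$, with
$j_k<j_{k+1}$ for $k\in I$. As in \cite{MNT}, $L$ is the linear map
\begin{equation}
L(S^I)=S_{i_1}(A)\,S_{i_2}((i_1+1)A)\cdots S_{i_r}((i_1+\cdots+i_{r-1}+1)A).
\end{equation}

A position $k$ of a word $b$ is an \emph{ascent}, a \emph{tie} or a
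\emph{descent} according as $b_k<b_{k+1}$, $b_k=b_{k+1}$ or $b_k>b_{k+1}$. The
standardization of $b$ is given by
\begin{equation}
\std(b)_k=\#\{j: b_j<b_k\}+\#\{j\le k: b_j=b_k\}.
\end{equation}
The \emph{content} of a word is the multiset of its letters. Multisets are
written additively, $|u|$ is the size of $u$, and $|u|_a$ is the multiplicity of
$a$ in $u$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A quasi-symmetric expansion of iterated composition}\label{sec:comp}

\subsection{Two nestings}

Let $z$ and $X=(x_1,\ldots,x_N)$ be central variables, and let
$\phi_x(z)=z\sigma_{xz}(A)$. For $\psi=\sum\psi_kz^{k+1}$, set
$\psi\circ\chi=\sum\psi_k\chi^{k+1}$. This operation is not associative over
$\Sym$, and we consider both
\begin{align}
\phi_{x_1}\circ(\phi_{x_2}\circ(\cdots\circ\phi_{x_N}))&=\sum_{n\ge0}G_n(X)z^{n+1},\\
((\phi_{x_1}\circ\phi_{x_2})\circ\cdots)\circ\phi_{x_N}&=\sum_{n\ge0}E_n(X)z^{n+1}.
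\end{align}
Both equal $z$ for $N=0$. With $G=\sum G_n$, we have
\begin{align}
G(x_1,\ldots,x_N)&=\sum_{k\ge0}x_1^kS_k\,G(x_2,\ldots,x_N)^{k+1},\label{eq:recG}\\
E_n(x_1,\ldots,x_N)&=\sum_{k+l=n}E_k(x_1,\ldots,x_{N-1})\,x_N^l\,S_l((k+1)A).\label{eq:recE}
\end{align}
Iterating the second recurrence, we get
\begin{equation}\label{eq:EL}
E_n(X)=\sum_{I\vDash n}M_I(X)L(S^I)=\sum_{I\vDash n}F_I(X)L(R_I).
\end{equation}

\subsection{Growth rules}

\begin{definition}
A \emph{growth rule} on a totally ordered alphabet $\Omega$ assigns to each
finite multiset $u$ of letters a finite set $V(u)\subseteq\Omega$, in such a way
that
\begin{itemize}
\item[(i)] $V(u)\subseteq V(u')$ if $u\subseteq u'$;
\item[(ii)] if $a\in V(u)$, all letters of $V(u+a)\setminus V(u)$ are greater than $a$.
\end{itemize}
A word $b$ is \emph{legal} if $b_k\in V(b_1+\cdots+b_{k-1})$ for all $k$. A
multiset is \emph{feasible} if it is the content of a legal word.
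\end{definition}

We need two rules. The \emph{line rule} has $\Omega=\N$ and
$V(u)=\{0,\ldots,|u|\}$. Its legal words of length $n$ form the set $\IS_n$ of
inversion sequences, defined by $0\le b_k<k$.

For the \emph{tree rule}, $\Omega$ is the set of finite sequences of positive
integers. The empty sequence $\epsilon$ is the root, and the sequence $a.j$
obtained by appending $j$ to $a$ is the $j$th child of $a$. We declare $a<a'$ if
$a$ is a proper prefix of $a'$, or if $a$ has the \emph{larger} entry at the
first place where they differ. The rule is
\begin{equation}
V(u)=\{\epsilon\}\cup\{a.j:\ a\in\Omega,\ 1\le j\le |u|_a\}.
\end{equation}
Thus each occurrence of a letter creates a new child of it, and the set $\IT_n$
of legal words of length $n$ encodes increasing trees. For example,
\begin{equation}\label{eq:IT3}
\IT_3=\{(\epsilon,\epsilon,\epsilon),(\epsilon,\epsilon,1),(\epsilon,\epsilon,2),
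(\epsilon,1,\epsilon),(\epsilon,1,1),(\epsilon,1,1.1)\}.
\end{equation}
Both rules satisfy (i) and (ii). Since $|V(u)|=|u|+1$, each has $n!$ legal words
of length $n$.

\begin{lemma}\label{lem:rule}
For any growth rule, the following hold.
\begin{itemize}
\item[(a)] Let $a_1\ge\cdots\ge a_p$. Then $a_i\in V(u+a_1+\cdots+a_{i-1})$ for
all $i$ if and only if $a_i\in V(u)$ for all $i$.
\item[(b)] Let $u\subseteq u'$ be feasible. A legal word of content $u$,
followed by the letters of $u'-u$ in nondecreasing order, is legal.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The second condition implies the first by (i). Under the first, (ii) shows
that a letter which becomes available on adding $a_l$ is greater than $a_l$.
It is therefore not one of the $a_i$ with $i>l$.

(b) In a legal word of content $u'$, delete the first $|u|_a$ occurrences of each
letter $a$, and append what remains to the given word. The multiset preceding an
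appended letter can only have grown, so the result is legal by (i). By (a) and
(i), a legal word stays legal when the two letters of a descent are exchanged.
We can therefore sort the appended part.
\end{proof}

A \emph{history} is a sequence $(u_1,\ldots,u_N)$ of multisets such that all
letters of $u_j$ belong to $V(u_1+\cdots+u_{j-1})$. Its size is $\sum|u_j|$ and
its weight is $x^u=\prod x_j^{|u_j|}$.

\begin{lemma}\label{lem:hist}
Summing over histories of size $n$ for the line rule and for the tree rule
respectively, we have
\begin{equation}\label{eq:hist}
E_n(X)=\sum x^u\prod_{j}^{\rightarrow}\prod_a^{\leftarrow}S_{|u_j|_a},
\qquad
G_n(X)=\sum x^u\prod_a^{\rightarrow}\prod_j^{\rightarrow}S_{|u_j|_a},
\end{equation}
where $\rightarrow$ and $\leftarrow$ indicate increasing and decreasing order.
\end{lemma}

\begin{proof}
The first formula follows from \eqref{eq:recE}, because $S_l((k+1)A)$ is the sum
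of the $S_{l_k}\cdots S_{l_0}$ with $l_0+\cdots+l_k=l$.

For the tree rule, $u_1$ consists of $k\ge0$ copies of $\epsilon$. For
$1\le i\le k$, let $\Omega_i$ be the set of sequences with first entry $i$, and
let $\Omega_0$ be the rest of $\Omega$. Then
$\Omega_0<\Omega_k<\cdots<\Omega_1$. Each $\Omega_i$ is order-isomorphic to
$\Omega$: delete the first entry if $i>0$, and subtract $k$ from the first entry
of each nonempty sequence if $i=0$. Under these isomorphisms, $(u_2,\ldots,u_N)$
splits into $k+1$ arbitrary histories. Hence the second sum satisfies
\eqref{eq:recG}.
\end{proof}

\subsection{The expansion}

For $K\vDash n$ and a word $b$ of length $n$, define two compositions of $n$ by
\begin{align}
\Asc_K(b)&=\{\text{ascents of $b$}\}\cup\{\text{ties $k$ of $b$ with } k\in K\},\\
\Asc'_K(b)&=\{\text{ascents of $b$}\}\cup\{\text{ties $k$ of $b$ with } \std(b)_k\in K\}.
\end{align}

\begin{theorem}\label{th:qsym}
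For all $n\ge1$ and $N\ge0$,
\begin{equation}
E_n(X)=\sum_{K\vDash n}\sum_{b\in\IS_n}F_{\Asc_K(b)}(X)R_K,\qquad
G_n(X)=\sum_{K\vDash n}\sum_{b\in\IT_n}F_{\Asc'_K(b)}(X)R_K.
\end{equation}
In particular, $L$ preserves ribbon positivity: the coefficient of $R_K$ in
$L(R_I)$ is the number of $b\in\IS_n$ with $\Asc_K(b)=I$.
\end{theorem}

\begin{proof}
Given a history, write each $u_j$ in nonincreasing order and concatenate. This
gives a word $b$ and a sequence $j_1\le\cdots\le j_n$, where $b_k$ comes from
$u_{j_k}$. By Lemma \ref{lem:rule}(a), we obtain exactly once each pair $(b,j)$
such that $b$ is legal and $j_k<j_{k+1}$ at every ascent of $b$.

Let $S^J$ be the product attached to this history in \eqref{eq:hist}. Its
exponent lists the multiplicities of the biletters $(b_k,j_k)$, and equal
biletters occupy consecutive positions. Let $Z$ be the set of ties $k$ of $b$
with $j_k=j_{k+1}$. In $E_n$, the biletters are read from left to right, so
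$J^c=Z$. In $G_n$, they are read in lexicographic order. As $j$ is
nondecreasing, sorting them moves the $k$th one to position $\std(b)_k$, so that
\begin{equation}\label{eq:Jc}
J^c=\{\std(b)_k:\ k\in Z\}.
\end{equation}
By \eqref{eq:SL}, $R_K$ occurs in $S^J$, with coefficient $1$, exactly when
$K\cap J^c=\emptyset$. For fixed $b$ and $K$, the sequences $j$ which contribute
are therefore those which increase strictly on $\Asc_K(b)$, respectively on
$\Asc'_K(b)$. The last assertion follows from \eqref{eq:EL}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ribbon expansions of the solutions and of the iterates}\label{sec:rib}

We use the principal specializations
\begin{align}
F_I(q^{N-1},\ldots,q,1)&=q^{\maj(I)}\binom{N+n-1-d(I)}{n}_{\!q}
 =\frac{q^{\maj(I)}}{(q;q)_n}\prod_{j=0}^{n-1}(1-q^{N+j-d(I)}),\label{eq:ps1}\\
F_I(q^{-1},q^{-2},\ldots)&=\frac{q^{-n-\sum_{k\in I}(n-k)}}{(q^{-1};q^{-1})_n}
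 =\frac{q^{\maj(I^\sim)}}{(q)_n}.\label{eq:ps2}
\end{align}
Both are obtained by subtracting from the exponents the gaps forced by $I$.

\begin{theorem}\label{th:rib}
The numerators of the solutions of \eqref{eq:PS} are
\begin{equation}
\tf_n=\sum_{K\vDash n}\sum_{b\in\IS_n}q^{\maj(\Asc_K(b))}R_K,\qquad
\tg_n=\sum_{K\vDash n}\sum_{b\in\IT_n}q^{\maj(\Asc'_K(b)^\sim)}R_K.
\end{equation}
The coefficient of $z^{n+1}R_K$ in the $N$th left-nested iterate of $\phi$ is
\begin{equation}
q^N\sum_{b\in\IS_n}q^{\maj(\Asc_K(b))}\binom{N+n-1-d(\Asc_K(b))}{n}_{\!q}.
\end{equation}
For the right-nested iterate, replace $\IS_n$ and $\Asc_K$ by $\IT_n$ and $\Asc'_K$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:qsym} and \eqref{eq:ps1}, $E_n(q^{N-1},\ldots,1)$ has a
$q$-adic limit as $N\to\infty$. By \eqref{eq:recE} and homogeneity, these limits
satisfy the recurrence which determines $f_n$. Similarly, \eqref{eq:recG} shows
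that $G(q^{-1},q^{-2},\ldots)$ satisfies
$g(A)=\sum q^{-k}S_k\,g(q^{-1}A)^{k+1}$, which is Poincar\'e's equation. This
gives the first two formulas.

Composition is associative whenever one of the three factors is a dilation.
As $\phi=q\phi_1$ and $\phi_x(z)=x^{-1}\phi_1(xz)$, it follows that
\begin{equation}\label{eq:iter}
\phi^{\circ N}=q^N\,\phi_{q^{N-1}}\circ\cdots\circ\phi_q\circ\phi_1,
\end{equation}
with the same nesting on both sides. Now apply \eqref{eq:ps1}.
\end{proof}

\begin{example}
The sequences $000,001,002,010,011,012$ give
\begin{equation}\label{eq:f3}
\begin{split}
\tf_3={}&(1+2q+2q^2+q^3)R_3+(q+3q^2+2q^3)R_{21}\\
&+(3q+3q^3)R_{12}+(q+5q^3)R_{111}.
\end{split}
\end{equation}
For $K=(2,1)$, the words \eqref{eq:IT3} contribute $q^2,q^2,q^2,q,1,1$ to
$\tg_3$, in agreement with the coefficient $2+q+3q^2$ found in \cite{MNT}.
\end{example}

\begin{proposition}
The least common denominator of the coefficients of $f_n$ is $(q;q)_n$, and the
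same is true of $g_n$.
\end{proposition}

\begin{proof}
Let $\zeta$ be a primitive $e$th root of unity, and write $n=ke+r$ with
$0\le r<e$. Then $(q;q)_n$ vanishes to order $k$ at $\zeta$, and we must find a
coefficient with a pole of this order. Below, a part $r=0$ is omitted.

By \cite[Theorem 7.1]{MNT},
$f_n=\sum_Iq^{\maj(I)}L(S^I)\prod_{s\in I\cup\{n\}}(1-q^s)^{-1}$.
For $J=(e,\ldots,e,r)$, the monomial $S^J$ occurs in $L(S^J)$, and it occurs in
$L(S^I)$ only if $I\subseteq J$. Among these terms, only $I=J$ has a pole of
order $k$.

By \cite[Theorem 4.1]{MNT}, the coefficient of $S^J$ in $g_n$ is the sum, over
the plane trees whose internal vertices have $j_1+1,j_2+1,\ldots$ children in
prefix order, of $\prod_y(q^{l_y}-1)^{-1}$. Here $y$ runs over the internal
vertices, and $l_y+1$ is the number of leaves below $y$. For $J=(r,e,\ldots,e)$,
exactly $k$ of the $l_y$ are multiples of $e$, and the remaining one, if any, is
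$n$. The leading coefficients at $\zeta$ of all these products are positive
multiples of one another, so they do not cancel.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A coinvariant algebra for Poincar\'e's equation}\label{sec:ring}

\subsection{Hecke algebras}

Let $\Bbbk$ be a field and $v\in\Bbbk$. The algebra $H=H_n(v)$ is generated by
$T_1,\ldots,T_{n-1}$, subject to the braid relations and to $(T_i-v)(T_i+1)=0$.
Let $H_J$ and $\SG_J$ be generated by the $T_i$, respectively by the simple
transpositions $s_i$, with $i\notin J$. Let $\M^J$ be the module induced from the
character $T_i\mapsto v$ of $H_J$.

On words of length $n$ over a totally ordered alphabet, define
\begin{equation}\label{eq:tau}
\tau_iw=\begin{cases}
s_iw&\text{if $w_i<w_{i+1}$},\\
vw&\text{if $w_i=w_{i+1}$},\\
v\,s_iw+(v-1)w&\text{if $w_i>w_{i+1}$}.
\end{cases}
\end{equation}
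On the rearrangements of a word whose letters, in increasing order, have
multiplicities $J$, this is the action of $T_i$ on the standard basis of $\M^J$.
Observe that $\tau_i$ acts as $v$ on every $s_i$-invariant vector.

The map $T_i\mapsto v-1-T_i$ is an automorphism of $H$. It turns $\M^J$ into the
module induced from $T_i\mapsto-1$. For $v=0$, we use the following facts.
\begin{itemize}
\item Finite-dimensional projective modules are classified by their
characteristic $\ch\in\Sym$. The indecomposable ones correspond to the ribbons,
the regular module to $\sum_KR_K$, and induction to the product. The modules
induced from the characters $T_i\mapsto0$ and $T_i\mapsto-1$ of $H_J$ are
projective, with characteristics $S^J$ and $\Lambda^J$ \cite{No,KT}.
\item $H_n(0)$ is a Frobenius algebra, so its projective modules are injective
\cite{DHT}.
\end{itemize}
The graded characteristic is denoted by $\ch_q$.

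\subsection{A criterion for freeness}

Let $U$ be a vector space with a finite, totally ordered basis. The
\emph{leading term} of a nonzero vector is the first basis element occurring in
it. Let $(U_I)_{I\vDash n}$ be subspaces with $U_I\subseteq U_J$ for
$I\subseteq J$. For $c=(c_0,\ldots,c_{n-1})\in\N^n$, put
$I(c)=\{k\ge1:c_k>0\}$. The \emph{Rees module} of the family is the multigraded
module
\begin{equation}
\UU=\bigoplus_{c\in\N^n}U_{I(c)}\,\theta^c\subseteq U\otimes\Bbbk[\theta],
\qquad \Bbbk[\theta]=\Bbbk[\theta_0,\ldots,\theta_{n-1}].
\end{equation}
We identify $U_I$ with the component of $\prod_{k\in I}\theta_k$. Then
\begin{equation}
\UU/(\theta)\UU=\bigoplus_{I\vDash n}\bar U_I,\qquad
\bar U_I=U_I\Big/\sum_{J\subsetneq I}U_J.
\end{equation}

\begin{lemma}\label{lem:free}
Suppose that each basis element $\beta$ has been assigned a set
$\delta(\beta)\subseteq[n-1]$, and that the leading terms of $U_I$ are exactly
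the $\beta$ with $\delta(\beta)\subseteq I$. Then $\UU$ is free over
$\Bbbk[\theta]$, of rank $\dim U$.

Suppose moreover that $H_n(0)$ acts $\Bbbk[\theta]$-linearly on $\UU$, and that
each multihomogeneous component is a projective submodule. Then each $\bar U_I$
is projective, and
\begin{equation}\label{eq:chU}
\ch U_I=\sum_{J\subseteq I}\ch\bar U_J.
\end{equation}
\end{lemma}

\begin{proof}
Choose $e_\beta\in U_{\delta(\beta)}$ with leading term $\beta$. The $e_\beta$
with $\delta(\beta)\subseteq I$ form a basis of $U_I$. Hence the
$e_\beta\prod_{k\in\delta(\beta)}\theta_k$ form a $\Bbbk[\theta]$-basis of $\UU$.

Let $\UU_k=\UU/(\theta_0,\ldots,\theta_{k-1})\UU$. By freeness, the sequences
\begin{equation}
0\longrightarrow\UU_k\xrightarrow{\ \theta_k\ }\UU_k\longrightarrow\UU_{k+1}\longrightarrow0
\end{equation}
are exact. If the components of $\UU_k$ are projective, they are injective, and
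the sequence splits in each multidegree. The components of $\UU_{k+1}$ are then
projective, and $\UU_k\simeq\UU_{k+1}\otimes\Bbbk[\theta_k]$ as multigraded
$H_n(0)$-modules. By induction, $\UU_n$ is projective and
$\UU\simeq\UU_n\otimes\Bbbk[\theta]$, which gives \eqref{eq:chU}.
\end{proof}

\subsection{The ring}

We now use the tree rule. Let $\PF_n$ be the set of words of length $n$ with
feasible content. These are parking functions written in another alphabet.
Indeed, a feasible multiset $u$ amounts to a plane tree with vertex set $V(u)$,
in which $a$ has $|u|_a$ children, numbered from right to left. The order of
$V(u)$ is the prefix order. Replacing each letter by its rank in $V(u)$, we get
the words whose evaluation is the Polish code of a plane tree, that is, the
parking functions \cite{NT}.

For $a\in\PF_n$, let
\begin{equation}
\LL_a=\{P\subseteq[n]:\ \text{the multiset $\{a_i: i\in P\}$ is feasible}\}.
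\end{equation}
Let $\Bbbk[\LL_a]$ be the commutative algebra with generators $y_P$, for
$P\in\LL_a\setminus\{[n]\}$, and relations $y_Py_Q=0$ when $P$ and $Q$ are
incomparable. We give $y_P$ the degree $n-|P|$.

\begin{definition}
We set
\begin{equation}
\RR_n=\prod_{a\in\PF_n}\Bbbk[\LL_a],\qquad
\theta_k=\Bigl(\sum_{P\in\LL_a,\ |P|=k}y_P\Bigr)_{a\in\PF_n}\quad(0\le k<n).
\end{equation}
\end{definition}

The monomials $y_{P_1}\cdots y_{P_r}$ with $P_1\subseteq\cdots\subseteq P_r$
form a basis of $\Bbbk[\LL_a]$. The multidegree $c$ of such a monomial is given
by $c_k=\#\{j:|P_j|=k\}$. The monomial is determined by the word $(a,\alpha)$
with biletters
\begin{equation}
(a_i,\alpha_i),\qquad \alpha_i=\#\{j: i\notin P_j\}\qquad(1\le i\le n).
\end{equation}
The set of all these words is stable under rearrangement. Order the biletters
lexicographically, and let $H$ act on $\RR_n$ by
\begin{equation}\label{eq:action}
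T_i=v-1-\tau_i .
\end{equation}
This action preserves the multidegree.

\begin{theorem}\label{th:ring}
The ring $\RR_n$ is a free $\Bbbk[\theta]$-module of rank $(n!)^2$, and the
action \eqref{eq:action} is $\Bbbk[\theta]$-linear. For $v=0$, both $\RR_n$ and
$\RR_n/(\theta)$ are projective, and
\begin{equation}
\ch_q\RR_n=(-1)^ng_n,\qquad \ch_q\RR_n/(\theta)=\tg_n.
\end{equation}
More precisely, the component of $\RR_n/(\theta)$ with the multidegree of
$\prod_{k\in I}\theta_k$ has as characteristic the coefficient of $F_{I^c}$ in
$G_n$. As an ungraded module, $\RR_n/(\theta)$ is free of rank $n!$ over $H_n(0)$.
\end{theorem}

\begin{proof}
\emph{Linearity.} We have
\begin{equation}\label{eq:theta}
\theta_k\,(a,\alpha)=\sum_P(a,\alpha+{\bf 1}_{[n]\setminus P}),
\end{equation}
where $P$ runs over the sets of size $k$ in $\LL_a$ such that
$\alpha_p\le\alpha_{p'}$ for all $p\in P$ and $p'\notin P$. This operator
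commutes with $s_i$. If the biletters in positions $i$ and $i+1$ are distinct,
they compare in the same way in every term of \eqref{eq:theta}, since $a$ is
unchanged and strict inequalities between entries of $\alpha$ are preserved. The
same line of \eqref{eq:tau} then applies to $(a,\alpha)$ and to all these terms.
If the two biletters are equal, then $(a,\alpha)$ and $\theta_k(a,\alpha)$ are
$s_i$-invariant, and $\tau_i$ acts on both as $v$. So $\tau_i$ commutes with
$\theta_k$.

\emph{Freeness.} Let $U$ have as basis the $(n!)^2$ pairs
$(a,w)\in\PF_n\times\SG_n$ such that $a_{w(1)}\cdots a_{w(n)}$ is legal. For
fixed $a$, write $i\prec j$ if $(a_i,i)<(a_j,j)$ lexicographically. By Lemma
\ref{lem:rule}(b), given a chain of $\LL_a$ from $\emptyset$ to $[n]$, we obtain
such a $w$ by listing its successive differences, each in $\prec$-increasing
order. In particular, the basis of $U$ is the set of maximal chains of all the
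$\LL_a$.

Map each chain whose intermediate members have $I$ as set of cardinalities to
the sum of the maximal chains containing it. Let $U_I$ be the span of these
sums. They have disjoint nonempty supports, so $U_{I(c)}$ is identified with the
component of multidegree $c$ of $\RR_n$. Multiplication by $\theta_k$ leaves the
underlying chain unchanged if $k\in I\cup\{0\}$, and otherwise replaces it by the
sum of its refinements by one set of size $k$. Hence $\RR_n$ is the Rees module
of $(U_I)$.

Order the pairs $(a,w)$ first by $a$, in any way, and then lexicographically
with respect to $\prec$. The leading term of the sum attached to a chain is the
pair constructed above. So the leading terms of $U_I$ are the $(a,w)$ such that
$\delta(a,w)=\{k:w(k)\succ w(k+1)\}$ is contained in $I$, and Lemma
\ref{lem:free} applies.

\emph{Characteristic.} Let $v=0$. Fix $c$, and let $I=I(c)$. Each $\SG_n$-orbit
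of monomials of multidegree $c$ has a unique element $(b,\alpha)$ in which
$\alpha$ is nondecreasing and $b$ is nondecreasing on each block of $I$. These
blocks are the level sets of $\alpha$. By Lemma \ref{lem:rule}(b), the words $b$
so obtained are exactly those of $\IT_n$ whose descents lie in $I$.

The orbit spans a projective module of characteristic $\Lambda^J$, where $J$
lists the multiplicities of the biletters in increasing order. As in
\eqref{eq:Jc}, $J^c$ is the set of the $\std(b)_k$ for the ties $k\notin I$ of
$b$. By \eqref{eq:SL}, $R_K$ occurs in $\Lambda^J$ exactly when all these numbers
lie in $K$. Together with the condition on descents, this says that
$I^c\subseteq\Asc'_K(b)$. Thus
\begin{equation}
\ch U_I=\sum_K\#\{b\in\IT_n:\ \Asc'_K(b)^c\subseteq I\}\,R_K .
\end{equation}
By Lemma \ref{lem:free} and M\"obius inversion, $\bar U_I$ is projective and
\begin{equation}
\ch\bar U_I=\sum_K\#\{b\in\IT_n:\ \Asc'_K(b)=I^c\}\,R_K .
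\end{equation}
This is the coefficient of $F_{I^c}$ in $G_n$. The degree of $\bar U_I$ is
$\sum_{k\in I}(n-k)=\maj((I^c)^\sim)$, so Theorem \ref{th:rib} gives
$\ch_q\RR_n/(\theta)=\tg_n$. As the $\theta_k$ have degrees $n,\ldots,1$, we get
$\ch_q\RR_n=\tg_n/(q;q)_n=(-1)^ng_n$. Finally,
$\sum_I\ch\bar U_I=n!\sum_KR_K$.
\end{proof}

\begin{example}
For $n=2$, the parking function $11$ gives the Boolean lattice, while $12$ and
$21$ give chains. Hence
\begin{equation}
\RR_2/(\theta)=\Bbbk[y_1,y_2]/(y_1y_2,\,y_1+y_2)\times\Bbbk\times\Bbbk .
\end{equation}
Its graded characteristic is
$\Lambda^2+\Lambda^{11}+qR_2=(1+q)R_2+2R_{11}=\tg_2$.
\end{example}

\begin{note}
The part of degree $0$ of $\RR_n$ is the space of parking functions, so that we
recover the module of \cite{NT} with a sign twist. For a constant word $a$,
$\LL_a$ is the Boolean lattice, which is the case treated in \cite{Hu}.
\end{note}

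%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coinduced modules for Schr\"oder's equation}\label{sec:schr}

The two products of \eqref{eq:hist} are nested in opposite orders, and $E_n$
calls for a different construction. For $I=(i_1,\ldots,i_r)$, let $W_I$ be the
span of the words of length $n$ over $\N$ whose letters in the $j$th block of $I$
are at most $i_1+\cdots+i_{j-1}$. It is an $H_I$-module under
$T_i\mapsto\tau_i$. Set
\begin{equation}
U_I=\Hom_{H_I}(H,W_I),\qquad (T_i\psi)(\eta)=\psi(\eta\, T_{n-i})\quad(\eta\in H).
\end{equation}
If $I\subseteq J$, then $W_I\subseteq W_J$ and $H_J\subseteq H_I$, so that
$U_I\subseteq U_J$. Thus the $U_I$ form an increasing family of $H$-submodules of
$U=\Hom_\Bbbk(H,\Bbbk\,\IS_n)$. Let $\UU$ be its Rees module, graded by
$\deg\theta_0=n$ and $\deg\theta_k=k$ for $k\ge1$.

\begin{theorem}\label{th:schr}
The module $\UU$ is free of rank $(n!)^2$ over $\Bbbk[\theta]$. For $v=0$, the
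modules $U_I$ and $\bar U_I$ are projective, with characteristics $L(S^I)$ and
$L(R_I)$. Hence
\begin{equation}
\ch_q\UU=f_n,\qquad \ch_q\,\UU/(\theta)\UU=\tf_n.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Freeness.} For $b\in\IS_n$ and $w\in\SG_n$, let $(b,w)\in U$ send $T_w$ to
$b$ and the other $T_{w'}$ to $0$. Order this basis so that lexicographically
larger words come first and, for equal words, shorter permutations come first.
Put
\begin{equation}
\delta(b,w)=\{\text{ascents of $b$}\}\cup\{\text{ties $k$ of $b$ with }\ell(s_kw)<\ell(w)\}.
\end{equation}

The left $H_I$-module $H$ is free on the $T_\rho$, where $\rho$ is the shortest
element of its coset $\SG_I\rho$. So $U_I$ has a basis $\psi_{\rho,b}$, indexed
by these $\rho$ and by the words $b\in W_I$. Here
$\psi_{\rho,b}(T_{x\rho})=\tau_xb$ for $x\in\SG_I$, and $\psi_{\rho,b}$ vanishes
on the other cosets.

Let $b'$ be obtained by sorting each block of $b$ in nonincreasing order. The
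stabilizer $\Sigma$ of $b'$ in $\SG_I$ is generated by the $s_k$ for the ties
$k\notin I$ of $b'$. The $x\in\SG_I$ with $xb=b'$ form a coset of $\Sigma$, with
a unique shortest element $x_0$. Each step of a reduced word of $x_0$ exchanges
the two letters of an ascent, so $\tau_{x_0}b=b'$. For any $x\in\SG_I$,
$\tau_xb$ is a combination of words $yb$, where $y\in\SG_I$ and either $y=x$ or
$\ell(y)<\ell(x)$. So if $b'$ occurs in $\tau_xb$, then $x=x_0$ or
$\ell(x)>\ell(x_0)$. The leading term of $\psi_{\rho,b}$ is therefore
$(b',x_0\rho)$, and $\delta(b',x_0\rho)\subseteq I$.

Conversely, suppose that $\delta(b',w)\subseteq I$. The inversion sequence $b'$
is nonincreasing on each block, so it lies in $W_I$. Write $w=x\rho$ as above.
The condition on ties says that $x$ is the shortest element of $\Sigma x$. Hence
$(b',w)$ is the leading term of exactly one $\psi_{\rho,b}$, the one with
$b=x^{-1}b'$. This verifies the first hypothesis of Lemma \ref{lem:free}.

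\emph{Characteristic.} Let $v=0$, and let $T_i$ act on the dual of a module by
transposition. On the dual basis of words, $T_iw^*=(s_iw)^*-w^*$ if $i$ is a
descent of $w$, and $T_iw^*=0$ otherwise. So $(\M^J)^*$ is generated by the dual
of the nonincreasing word, which is killed by the $T_i$ with $i\notin\bar J$.
Comparing dimensions, we get $(\M^J)^*\simeq\M^{\bar J}$.

The space of all words of length $i$ on $m$ letters contains $\M^J$ with
multiplicity $\binom{m}{d(J)+1}$. It is thus self-dual, with characteristic
$S_i(mA)$. As $W_I$ is a tensor product of such spaces, $H\otimes_{H_I}W_I^*$ is
a direct sum of modules $\M^J$, with characteristic $L(S^I)$. Now $U_I$ is the
dual of this module, twisted by $T_i\mapsto T_{n-i}$. Both operations send $\M^J$
to $\M^{\bar J}$. So $U_I$ is projective and $\ch U_I=L(S^I)$.

By Lemma \ref{lem:free}, $\bar U_I$ is projective and $\ch\bar U_I=L(R_I)$.
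Finally, $\tf_n=\sum_Iq^{\maj(I)}L(R_I)$ by Theorems \ref{th:qsym} and
\ref{th:rib}.
\end{proof}

\begin{note}
For $v=1$ and $\Bbbk$ of characteristic $0$, the exact sequences of Lemma
\ref{lem:free} split by semisimplicity. The two constructions then give graded
representations of $\SG_n$, whose Frobenius characteristics are the commutative
images of $\tg_n$ and $\tf_n$.
\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minors of the Carleman matrices}\label{sec:minors}

\subsection{Total Schur positivity}

In this section the coefficients commute. We write $h_n$, $h_J$ and $r_J$ for
the images of $S_n$, $S^J$ and $R_J$, and $*$ for the Kronecker product. The
Carleman matrix of a diffeomorphism $\psi$ is $C(\psi)=([z^l]\psi^k)_{k,l\ge1}$.
It is upper triangular, and $C(\psi\circ\chi)=C(\psi)C(\chi)$.

Fix $m\ge1$. Every set of $m$ positive integers is of the form
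$\{\mu_i+m+1-i\}$ for a unique partition $\mu$ with at most $m$ parts. Let
$\Delta_{\mu\lambda}(\psi)$ be the minor of $C(\psi)$ with rows $\mu$ and columns
$\lambda$. It vanishes unless $\mu\subseteq\lambda$. We assume from now on that
$\mu\subsetneq\lambda$, and put $n=|\lambda/\mu|$.

Call $m+j-i$ the \emph{level} of the cell $(i,j)$. A \emph{coloured chain} is a
chain of partitions $\mu=\nu^0\subsetneq\cdots\subsetneq\nu^p=\lambda$, together
with positive integers $c_1,\ldots,c_p$ such that all cells of
$\kappa_j=\nu^j/\nu^{j-1}$ have level at least $c_j$. Put $n_j=|\nu^j/\mu|$. For
$I\vDash n$, let $I^{(j)}$ be the composition of $|\kappa_j|$ with descent set
$\{k-n_{j-1}:\ k\in I,\ n_{j-1}<k<n_j\}$. Define
\begin{equation}\label{eq:gamma}
\gamma_I=\sum\ \prod_{j=1}^p\bigl(r_{I^{(j)}}*s_{\kappa_j}\bigr),
\end{equation}
the sum being over the coloured chains such that, for $0<j<p$, we have
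$c_j<c_{j+1}$ if $n_j\in I$ and $c_j>c_{j+1}$ otherwise. Ordinary and Kronecker
products preserve Schur positivity, so $\gamma_I$ is Schur positive.

\begin{theorem}\label{th:minors}
For all $m$, $\mu\subsetneq\lambda$ and $N$,
\begin{equation}
\Delta_{\mu\lambda}(\phi_{x_1}\circ\cdots\circ\phi_{x_N})=\sum_{I\vDash n}F_I(X)\,\gamma_I(A).
\end{equation}
\end{theorem}

\begin{proof}
For $c\ge1$, let $B_c(x)$ be the matrix whose $(k,l)$ entry is $x^{l-k}h_{l-k}$
if $k\ge c$, and $\delta_{kl}$ if $k<c$. On row vectors, regarded as series, it
multiplies $z^k$ by $\sigma_{xz}$ if $k\ge c$, and fixes it otherwise. Therefore
\begin{equation}\label{eq:fact}
C(\phi_x)=\cdots B_3(x)B_2(x)B_1(x),
\end{equation}
since $z^k$ is fixed by the factors with $c>k$ and is then multiplied $k$ times
by $\sigma_{xz}$. Only finitely many factors affect a given minor.

The matrix $B_c(x)$ is the direct sum of an identity matrix and of a Toeplitz
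matrix. Its minor with rows $\nu$ and columns $\nu'\supseteq\nu$ vanishes unless
the two index sets agree below $c$, that is, unless all cells of $\nu'/\nu$ have
level at least $c$. In that case it equals $x^{|\nu'/\nu|}s_{\nu'/\nu}$, by the
Jacobi-Trudi formula.

Apply the Cauchy-Binet formula to the product of the $N$ factorizations
\eqref{eq:fact}. The minor is quasi-symmetric in $X$. Its coefficient on $M_I$ is
the sum of $\prod s_{\kappa_j}$ over the coloured chains such that
$I\subseteq\{n_1,\ldots,n_{p-1}\}$, and $c_j>c_{j+1}$ whenever $n_j\notin I$.

Now merge consecutive steps of equal colour. The identity
$\chi\otimes{\rm Ind}\,1={\rm Ind}\,{\rm Res}\,\chi$ for Young subgroups shows
that the sum of the products of skew Schur functions, over all subdivisions of a
shape $\kappa$ into successive steps of sizes $J$, is $h_J*s_\kappa$. The
coefficient of $M_I$ is thus
\begin{equation}\label{eq:coefM}
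\sum\ \prod_j\bigl(h_{I^{(j)}}*s_{\kappa_j}\bigr),
\end{equation}
summed over the coloured chains in which consecutive colours are distinct, and
$n_j\in I$ whenever $c_j<c_{j+1}$. Expand each $h_{I^{(j)}}$ as the sum of the
$r_{J'}$ with $J'\subseteq I^{(j)}$. The descents chosen in the various steps,
together with the $n_j$ such that $c_j<c_{j+1}$, form a set $J\subseteq I$. The
terms with a given $J$ are those of $\gamma_J$. So \eqref{eq:coefM} equals
$\sum_{J\subseteq I}\gamma_J$, as required.
\end{proof}

The fractional iterates of $\phi$ are the series $h(tf(z))$. We normalize them as
$\phi^{[t]}(z)=t^{-1}h(tf(z))$. The coefficients of $\phi^{[t]}$ are polynomials
in $t$, and $\phi^{[0]}=f$.

\begin{corollary}\label{cor:minors}
We have
\begin{align}
(q)_n\,\Delta_{\mu\lambda}(h)&=\sum_{I\vDash n}q^{\maj(I^\sim)}\gamma_I,\label{eq:minh}\\
(q;q)_n\,\Delta_{\mu\lambda}(f)&=\sum_{I\vDash n}q^{\maj(I)}\gamma_I,\label{eq:minf}\\
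(q;q)_n\,\Delta_{\mu\lambda}(\phi^{[t]})&=\sum_{I\vDash n}q^{\maj(I)}
\prod_{j=0}^{n-1}(1-tq^{j-d(I)})\ \gamma_I.\label{eq:mint}
\end{align}
The Schur coefficients of the first two expressions are in $\N[q]$, and those of
the third are in $\N[q,-t]$.
\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{th:rib}, $h$ corresponds to
$X=(q^{-1},q^{-2},\ldots)$, and \eqref{eq:ps2} gives \eqref{eq:minh}. Both sides
of \eqref{eq:mint} are polynomials in $t$, and they agree for all $t=q^N$ by
\eqref{eq:iter} and \eqref{eq:ps1}. Setting $t=0$ gives \eqref{eq:minf}. No
negative power of $q$ occurs in \eqref{eq:mint}, because
$\maj(I)\ge1+\cdots+d(I)$.
\end{proof}

\subsection{Ribbons versus Schur functions}

Suppose that $\lambda/\mu$ contains no $2\times2$ square. Each $s_{\kappa_j}$ is
then a sum of ribbons. The Kronecker product of two ribbons is a sum of ribbons,
being the image of a product of descent classes in Solomon's algebra \cite{So}.
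So $\gamma_I$ is a sum of ribbons in this case. This is false for general shapes.

\begin{proposition}
Consider the minor with rows $1,2$ and columns $4,5$. The coefficient of $q^{15}$
in \eqref{eq:minh}, which is also the constant term of \eqref{eq:minf}, is not a
nonnegative combination of ribbon Schur functions. In particular, it is not the
commutative image of the characteristic of a projective $H_6(0)$-module.
\end{proposition}

\begin{proof}
This coefficient is $\gamma_{(6)}=\Delta_{\mu\lambda}(\phi_1)$, that is,
\begin{equation}
h_3(A)h_3(2A)-h_4(A)h_2(2A)=2h_{33}+2h_{321}-2h_{42}-h_{411}.
\end{equation}
It contains $s_{33}$ four times, $s_{51}$ twice, $s_{411}$ once, and no hook with
more rows.

The multiplicity of $s_\nu$ in $r_K$ is the number of standard tableaux of shape
$\nu$ with descent set $K$ \cite{Ge}. The five tableaux of shape $(3,3)$ have the
descent sets $\{3\}$, $\{1,4\}$, $\{2,4\}$, $\{2,5\}$, $\{1,3,5\}$, which are
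distinct and nonempty. So a ribbon contains $s_{33}$ at most once, and if it
does, it also contains a hook other than $s_6$. In a nonnegative combination of
ribbons, the multiplicity of $s_{33}$ is therefore at most the total multiplicity
of these hooks. Here the two numbers are $4$ and $3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: two classical maps}

\subsection{The Ricker map}

For $\phi(z)=qze^z$, the alphabet $\E$ is given by $S_n(\E)=1/n!$, and
$n!\,R_K(\E)$ counts the permutations with descent set $K$. For $b\in\IS_n$ and
$w\in\SG_n$, let $\maj(b,w)$ be the sum of the $k$ such that either
$b_k<b_{k+1}$, or $b_k=b_{k+1}$ and $w(k)>w(k+1)$. Theorem \ref{th:rib} gives
\begin{equation}
n!\,(q;q)_n\,f_n(\E)=\sum_{(b,w)\in\IS_n\times\SG_n}q^{\maj(b,w)}.
\end{equation}
This is the interpretation of these $q$-analogues of $(n!)^2$ asked for at the
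end of \cite{MNT}. They are also the Hilbert series of the modules
$\UU/(\theta)\UU$ of Theorem \ref{th:schr}. For $n=3$, \eqref{eq:f3} gives
$1+11q+8q^2+16q^3$. (The two middle coefficients are interchanged in the preprint
\cite{MNT}.)

\subsection{The logistic map}

For $\phi(z)=qz(1-z)$, the alphabet is $A=-1$. All ribbons of size $n$ vanish,
except $R_{1^n}(-1)=(-1)^n$. Hence
\begin{equation}
(q)_n\,f_n(-1)=\sum_{b\in\IS_n}\ \prod_{k:\ b_k\le b_{k+1}}q^k,\qquad
(q;q)_n\,g_n(-1)=\sum_{b\in\IT_n}\ \prod_{k:\ b_k>b_{k+1}}q^{n-k}.
\end{equation}
For $n=3$, these polynomials are $q+5q^3$ and $5+q$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
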